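# Statistical Inference in Paced Auctions and Fisher Markets without Smoothness Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a first-price pacing equilibrium (FPPE) formed on $t$ sampled items fluctuates around its limit market. Liao and Kroer proved asymptotic normality under twice continuous differentiability of the Eisenberg-Gale objective and strict complementary slackness, and later removed the second condition. We remove both. In every market with bounded values, the observed equilibrium equals the limit equilibrium at randomly shifted budgets, up to an error of optimal order $t^{-3/4}$. This gives necessary and sufficient conditions for the pacing multipliers to have a limit law, and for that law to be normal. A limit law can fail to exist, but for every value distribution the central limit theorem holds at almost every budget vector. We construct confidence intervals and A/B tests that are asymptotically valid uniformly over all value distributions and have the efficient length at almost every budget vector. We also obtain sharp finite-sample rates for revenue, and we extend the results on multipliers to linear Fisher markets.

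## 1. Introduction

An advertising platform that manages budgets by pacing does not produce independent prices. Each buyer's multiplier depends on all the items that arrive, so the price of one item depends on the others. Liao and Kroer (2024a) developed a statistical theory for this kind of interference. They treat the observed market as an equilibrium on $t$ items sampled from a limit market, and show that the observed multipliers and revenue are asymptotically normal.

Their theorem has two hypotheses. The first (SMO) is that the population Eisenberg-Gale (EG) objective is twice continuously differentiable near the equilibrium. The second (SCS) is that every unpaced buyer has some budget left over. SMO requires tied bids to have probability zero. This is restrictive, because the equilibrium itself creates ties.

**Example 1 (Shared audience).** Two buyers have the same value function $v$, and $b_1+b_2<\mathbb E v$. Both multipliers equal $(b_1+b_2)/\mathbb E v$, so every item is tied. The EG objective is not even once differentiable at the equilibrium, and this persists on an open set of budgets.

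In Example 1 the objective has a kink, yet the multipliers are smooth functions of the budgets. We show that this response to budgets governs the statistics of every market.

### 1.1. Contributions

**An expansion for every market.** Sampling the items has the same effect as subtracting a sample mean $Z$ from the budget vector, up to an error $O_p(t^{-3/4})$ (Theorem 2). The bound is nonasymptotic and assumes only bounded values. Its order is optimal even under SMO and SCS (Proposition 1).

**Exact conditions for a limit law.** The multipliers have a limit law if and only if their response to budgets has directional derivatives along the support of the noise. The law is normal if and only if these derivatives are linear (Theorem 3). A central limit theorem for all markets is therefore false (Example 2). For every value distribution, however, it holds at almost every budget vector, and the observed market is then an efficient estimator (Theorem 4).

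**Inference and A/B testing in every market.** We give finite-sample confidence bounds that require solving the observed market twice more (Theorem 1). We also give intervals that are asymptotically valid uniformly over all value distributions, including those with no limit law. They have the efficient length wherever the response to budgets is differentiable (Theorems 5 and 6).

**Sharp rates.** With $n$ buyers, the worst-case revenue error has order $\sqrt{n/t}$. The earlier bound has order $n^{5/2}/\sqrt t$ for equal budgets. For linear Fisher markets (LFM), we remove a factor $n$ from the rate for multipliers, as Liao and Kroer conjectured (Corollary 1).

### 1.2. Related Works

**Pacing equilibrium.** Conitzer et al. (2022) introduced FPPE and established its monotonicity and sensitivity properties. Lemma 2 restates such properties for general supplies. Gao and Kroer (2023) treat a continuum of items, and Afiouni and Kroer (2026) extend the structural theory to other mechanisms. Resetting a budget to the amount spent, as in our Lemma 1, is a familiar device; see, e.g., Caragiannis et al. (2026).

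**Inference for FPPE.** The closest work is Liao and Kroer (2024a,b). The second paper finds the limit law without SCS, shows that the ordinary bootstrap can then fail, and builds confidence regions. It assumes SMO throughout. We know of no earlier limit theory for FPPE without SMO.

**Nonsmooth $M$-estimation.** The idea of comparing a sample solution with the solution of a linearly perturbed population program appears in Shapiro (1993), following Shapiro (1989). Perturbed programs are also central in Duchi and Ruan (2021) and Davis et al. (2024), and Brunel (2025) treats constrained problems with nonsmooth convex losses. The expansions of Shapiro have $o_p$ remainders and require the sampling noise to be differentiable at the solution, which ties violate. For sample quantiles, the exponent $3/4$ is due to Bahadur (1966) and Kiefer (1967), and the possible limit laws to Smirnov (1952). Our necessity proof borrows the uniqueness argument for monotone transport maps (Brenier 1991, McCann 1995).

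**Uniformly valid inference.** Maximizing a critical value over a preliminary confidence set is due to Berger and Boos (1994); see also McCloskey (2017). Chang and Kuchibhotla (2024) obtain uniformly valid sets by inverting estimating equations. We use the Berger-Boos idea with a radius chosen from the data, which removes its loss of efficiency.

### 1.3. Notations

We write $Qf=\int f\,dQ$ for a finite measure $Q$, $|\cdot|$ for the Euclidean norm, $e_i$ for the $i$-th basis vector, and $\mathbf 1$ for the all-ones vector. Inequalities between vectors are coordinatewise. The number $z_{\alpha/2}$ is the $(1-\alpha/2)$-quantile of $\mathcal N(0,1)$. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line.

## 2. First-Price Pacing Equilibrium and Its Response to Budgets

There are $n$ buyers and a measurable space $\Theta$ of items. The values $v:\Theta\to[0,\bar v]^n$ are measurable. We work with the logarithms $y=\log\beta$ of the pacing multipliers, so the price of item $\theta$ is $p_y(\theta)=\max_i e^{y_i}v_i(\theta)$.

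**Definition 1 (FPPE).** Let $Q$ be a finite measure on $\Theta$ and let $b\in\mathbb R^n_+$. An equilibrium of $(Q,b)$ is a vector $y\in(-\infty,0]^n$ and a measurable *payment function* $g:\Theta\to\mathbb R^n_+$ such that:

- **(E1)** For every $\theta$, $\sum_i g_i(\theta)=p_y(\theta)$, and $g_i(\theta)>0$ implies $e^{y_i}v_i(\theta)=p_y(\theta)$.
- **(E2)** For every $i$, $Qg_i\le b_i$, with equality if $y_i<0$.

This is the usual definition, with $g_i$ equal to price times allocation. Condition (E1) says that $g(\theta)$ is a subgradient of the convex function $y\mapsto p_y(\theta)$. Thus (E1) and (E2) are the optimality conditions of the dual EG program
$$\min_{y\le 0}\ Qp_y-b^\top y. \tag{1}$$
For positive budgets an equilibrium exists (Conitzer et al. 2022, Gao and Kroer 2023). The vector $y$ is unique by Lemma 2, although $g$ need not be. We denote this vector by $y_Q(b)$, and the total leftover budget by $\Lambda_Q(b)=\mathbf 1^\top b-Qp_{y_Q(b)}$.

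The *limit market* is $(P,b)$, where $P$ is a probability measure and $b\in\mathbb R^n_{++}$. The *observed market* is $(P_t,b)$, where $P_t$ is the empirical measure of $t$ i.i.d. items from $P$. Their equilibrium quantities are $y^*,\beta^*,\mathsf{REV}^*=Pp_{y^*}$ and $y^\gamma,\beta^\gamma,\mathsf{REV}^\gamma=P_tp_{y^\gamma}$. "Uniformly in $P$" means over all item distributions and value functions, with $n,b,\bar v$ fixed.

Fix any payment function $g$ of the limit market, and set
$$s=Pg,\qquad \Omega=\operatorname{Cov}_P(g),\qquad Z=(P_t-P)g.$$
We also use
$$B=\sum_i b_i,\quad \underline b=\min_i b_i,\quad \Gamma=B/\underline b,\quad N=t\underline b/\bar v,\quad \|u\|_b=\max_i|u_i|/b_i .$$
Here $N$ is the number of sampled items that the poorest buyer could afford at the highest possible price. Multipliers and revenue are handled together through
$$\Psi_Q(b')=\big(y_Q(b'),\ \Lambda_Q(b')/B\big).$$
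By Lemma 2, for every $Q$,
$$\|\Psi_Q(b+u)-\Psi_Q(b+u')\|_\infty\le 2\|u-u'\|_b\qquad\text{when }\|u\|_b,\|u'\|_b\le \tfrac12. \tag{2}$$

**Lemma 1 (Budget shift).** *An equilibrium $(y,g')$ of $(Q,b')$ is also an equilibrium of $(Q',\,b'+(Q'-Q)g')$, with the same leftover budgets. In particular, $\Psi_{P_t}(b+Z)=\Psi_P(b)$ whenever $b+Z\in\mathbb R^n_{++}$.*

*Proof.* Condition (E1) does not involve the measure, and $b'+(Q'-Q)g'-Q'g'=b'-Qg'$. ∎

## 3. Statistical Results for FPPE

### 3.1. Basic Convergence Properties

**Theorem 1.** *The following hold in every market.*

*(i) $\mathbb E|\mathsf{REV}^\gamma-\mathsf{REV}^*|\le\sqrt{n\bar v\,\mathsf{REV}^*/t}$, and $\operatorname{Var}(\mathsf{REV}^\gamma)\le\bar v\,\mathbb E[\mathsf{REV}^\gamma]/t$.*

*(ii) Let $\eta\in(0,1)$ and suppose $\varepsilon_\eta:=2\sqrt{\log(2n/\eta)/N}\le1/2$. With probability at least $1-\eta$ we have $\|Z\|_b\le\varepsilon_\eta$. On this event $\|y^\gamma-y^*\|_\infty\le2\varepsilon_\eta$ and, with $b^\pm=(1\pm\varepsilon_\eta)b$,*
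$$y_{P_t}(b^-)\le y^*\le y_{P_t}(b^+),\qquad B-\Lambda_{P_t}(b^+)\le\mathsf{REV}^*\le B-\Lambda_{P_t}(b^-).$$
*Proof in Appendix B.1.*

The last display is a simultaneous confidence set, computable from the sampled values.

The first bound in (i) is sharp. Let $v=\bar v e_i$ with probability $1/n$ for each $i$, and let $b_i=\bar v/n$. Then $\mathsf{REV}^*=\bar v$, and the expected error is $(n\bar v/t)\,\mathbb E(t/n-X)_+$ with $X\sim\mathrm{Bin}(t,1/n)$. This is at least $c\bar v\sqrt{n/t}$ for $t\ge n\ge2$.

### 3.2. Asymptotics of FPPE

Lemma 1 expresses the limit equilibrium through the observed market. Our main theorem inverts this relation.

**Theorem 2 (Expansion).** *Let $N\ge2$, $\eta\in(0,1)$ and $\ell=n+\log(1/\eta)$. The following hold in every market.*

*(i) Let $0<\varepsilon\le1/8$. With probability at least $1-\eta$, either $\|Z\|_b>\varepsilon$ or*
$$\sup_{\|u\|_b\le\varepsilon}\big\|\Psi_{P_t}(b+u)-\Psi_P(b+u-Z)\big\|_\infty\le C\left(\sqrt{\frac{\Gamma\ell\varepsilon}{N}}+\frac{\ell\log^2N}{N}\right). \tag{3}$$

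*(ii) Let $\varepsilon=\varepsilon_\eta\le1/8$ and $d=y^\gamma-y_P(b-Z)$. With probability at least $1-2\eta$,*
$$\Big(\sum_i\frac{b_i}{B}d_i^2\Big)^{1/2}+\frac{|\Lambda_{P_t}(b)-\Lambda_P(b-Z)|}{B}\le C\varepsilon^{5/4}\log^{1/4}(1/\varepsilon).$$
*Proof in Appendix B.2.*

Take $u=0$ in (3), with $\varepsilon$ a large multiple of $t^{-1/2}$. Together with Lemma 2(c), this gives, uniformly in $P$,
$$\begin{aligned}y^\gamma&=y_P(b-Z)+O_p(t^{-3/4}),\\ \mathsf{REV}^\gamma-\mathsf{REV}^*&=\mathbf 1^\top Z+s^\top\big(y_P(b-Z)-y^*\big)+O_p(t^{-3/4}).\end{aligned} \tag{4}$$
Part (ii) covers many buyers. On a budget-weighted average, the remainder is $o(\varepsilon_\eta)$ as soon as $N/\log n\to\infty$.

**Proposition 1 (Sharpness).**

*(i) There is a two-buyer market satisfying SMO and SCS in which $y^\gamma-y_P(b-Z)$ is not $o_p(t^{-3/4})$.*

*(ii) Let $N\to\infty$, let $\varepsilon=N^{-1/2}\log N$, and let $n$ be odd with $3\le n\le N^{1/4}$. There are markets with equal budgets in which the left side of (3) is at least $cn\sqrt{\varepsilon/N}$ with probability bounded away from zero.*

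*Proof in Appendix B.3.*

Equal budgets give $\Gamma=n$. So in this range, for fixed $\eta$, (3) has the optimal order in both $n$ and $t$.

#### 3.2.1. Limit Laws and Asymptotic Normality

Let $G\sim\mathcal N(0,\Omega)$, and let $L$ be the range of $\Omega$, which is the support of $G$. Results for $y^\gamma$ carry over to $\beta^\gamma=e^{y^\gamma}$ by the delta method, in both directions.

**Theorem 3 (Limit laws).**

*(i) The sequence $\sqrt t(y^\gamma-y^*)$ converges in distribution if and only if*
$$\psi(u)=\lim_{r\downarrow0}\frac{y_P(b+ru)-y_P(b)}{r}$$
*exists for every $u\in L$. In that case*
$$\sqrt t\,\big(y^\gamma-y^*,\ \mathsf{REV}^\gamma-\mathsf{REV}^*\big)\xrightarrow{d}\big(\psi(-G),\ \mathbf 1^\top G+s^\top\psi(-G)\big).$$

*(ii) The limit of $\sqrt t(y^\gamma-y^*)$ is normal, possibly degenerate, if and only if $\psi$ is linear on $L$.*

*Proof in Appendix B.4.*

**Example 2 (No limit law).** Let $b=(1/4,2)$ and $v_1\equiv1$. Let $v_2\in[0,1]$ have distribution function
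$$K(\tfrac12+x)=\tfrac12+x\big(1+\tfrac14\sin\log|2x|\big),\qquad |x|\le\tfrac12 .$$
Its density lies between $1/2$ and $3/2$. Buyer 2 is never paced, and $\beta_1$ solves $\beta_1K(\beta_1)=b_1$. The left side is bi-Lipschitz near $\beta_1^*=1/2$ and has no one-sided derivative there, so its inverse has none either. The matrix $\Omega$ is nonsingular, because $g_1$ is a nonconstant multiple of an indicator and $g_2$ is nonconstant where $g_1=0$. By Theorem 3, $\sqrt t(\beta^\gamma-\beta^*)$ has no limit law.

Such budgets are exceptional. Call $b$ *regular* for $P$ if $y_P$ is differentiable at $b$.

**Theorem 4 (Normality and efficiency).** *For every $P$, Lebesgue-almost every $b\in\mathbb R^n_{++}$ is regular. At a regular $b$, let $M$ be the Jacobian of $y_P$ and set*
$$D_\beta=-\operatorname{diag}(\beta^*)M(g-s),\qquad D_{\mathsf{REV}}=(\mathbf 1-M^\top s)^\top(g-s).$$
*Then*
$$\sqrt t(\beta^\gamma-\beta^*)=\sqrt t\,P_tD_\beta+o_p(1),\qquad \sqrt t(\mathsf{REV}^\gamma-\mathsf{REV}^*)=\sqrt t\,P_tD_{\mathsf{REV}}+o_p(1).$$
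*Both are asymptotically normal, and $D_\beta$ and $D_{\mathsf{REV}}$ are the efficient influence functions in the nonparametric model. Proof in Appendix B.5.*

The normal limits therefore attain the local asymptotic minimax bound (van der Vaart 1998, Theorem 25.21).

Under SMO and SCS, the implicit function theorem shows that $b$ is regular with $M=\operatorname{diag}(\beta^*)^{-1}\mathcal H_B^\dagger\operatorname{diag}(\beta^*)^{-1}$, where $\mathcal H_B$ is the projected Hessian of Liao and Kroer (2024a). Theorem 4 then reduces to their theorem. It also covers every budget vector in Example 1.

### 3.3. Inference

The analyst does not know whether $b$ is regular, and an exceptional budget nearby can distort the normal approximation. We now give an interval that needs no such knowledge.

Let $\rho_Q(b')$ be either a fixed coordinate of $y_Q(b')$ or the quantity $B-\Lambda_Q(b')$. The target $\rho^*=\rho_P(b)$ is then a log-multiplier or $\mathsf{REV}^*$, and its observed value is $\hat\rho=\rho_{P_t}(b)$. Let $P_t^\circ$ be the empirical measure of $t$ draws with replacement from the sample. Define
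$$F_t(u)=\sqrt t\,\rho_{P_t}(b+u/\sqrt t),\qquad F_t^\circ(u)=\sqrt t\,\rho_{P_t^\circ}(b+u/\sqrt t).$$
Fix $\alpha\in(0,1)$, and put $V=\bar v^2$ and $r_0=\sqrt{40V/\alpha}$. We take $t$ large enough that $\log t\ge r_0$ and all budgets below are positive.

**Step 1. Measure linearity.** For a function $f$, let $\operatorname{rad}(f)$ be the supremum of those $r\in[r_0,\log t]$ for which $f$ is within $1/r$ of an affine function on $\{|u|\le4r\}$. If there is no such $r$, let $\operatorname{rad}(f)=r_0$. Set $\hat r=\operatorname{rad}(F_t)$.

**Step 2. Bootstrap at nearby budgets.** Let $q_t(u,\alpha')$ be the $(1-\alpha')$-quantile of $|F_t^\circ(u)-F_t(u)|$ given the data. Set
$$\hat c=\frac1{\hat r}+\sup_{|u|\le\hat r}q_t\Big(u,\ \alpha-\frac{20V}{\hat r^2}\Big),\qquad \mathsf{CI}=\big[\hat\rho\pm\hat c/\sqrt t\,\big]. \tag{5}$$

The construction rests on the fact that the bootstrap is accurate at the unknown budget $b+Z$ in every market.

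**Theorem 5.** *Fix $n,b,\bar v,\alpha$.*

*(i) For some $c>0$, $\inf_P\mathbb P(\rho^*\in\mathsf{CI})\ge1-\alpha-O(t^{-c})$. Moreover, $\hat c=O_p(1)$ uniformly in $P$.*

*(ii) If $b$ is regular for $P$, then $\hat c\xrightarrow{p}z_{\alpha/2}\sigma$, where $\sigma^2$ is the efficient variance of $\sqrt t(\hat\rho-\rho^*)$ given by Theorem 4. In this case the ordinary bootstrap is also consistent.*

*Proof in Appendix B.6.*

### 3.4. Application: A/B Testing in First-Price Auction Platforms

Consider the budget-split design of Liao and Kroer (2024a). Each of $t$ items independently enters arm 1 with probability $\pi\in(0,1)$, and otherwise enters arm 0. Arm $w$ has values $v(w)$, bounded by $\bar v$. After rescaling budgets and supplies, and given the arm sizes $t_0,t_1$, the arms are independent observed markets with budgets $b$. The estimate of $\tau=\mathsf{REV}^*(1)-\mathsf{REV}^*(0)$ is $\hat\tau=\mathsf{REV}^\gamma(1)-\mathsf{REV}^\gamma(0)$.

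Let $\hat\rho_w(b')$ be $B$ minus the total leftover in observed arm $w$ at budgets $b'$. Form the interval (5) around $\hat\tau$, resampling within arms and using
$$F_t(u_0,u_1)=\sqrt t\,\big[\hat\rho_1(b+u_1/\sqrt t)-\hat\rho_0(b+u_0/\sqrt t)\big],\qquad V=\bar v^2(t/t_0+t/t_1).$$

**Theorem 6.** *This interval covers $\tau$ with probability at least $1-\alpha-O(t^{-c})$, uniformly over the item distribution and both value functions. For almost every $b$, the budget vector is regular in both arms. In that case $\sqrt t(\hat\tau-\tau)\xrightarrow{d}\mathcal N(0,\sigma^2)$ and $\hat c\xrightarrow{p}z_{\alpha/2}\sigma$, where*
$$\sigma^2=\frac{\sigma^2_{\mathsf{REV}}(1)}{\pi}+\frac{\sigma^2_{\mathsf{REV}}(0)}{1-\pi}$$
*and $\sigma^2_{\mathsf{REV}}(w)$ is the variance of $D_{\mathsf{REV}}$ in arm $w$. Proof in Appendix B.6.*

## 4. Statistical Results for Linear Fisher Markets

An LFM equilibrium is defined as in Definition 1, except that $y$ is unconstrained and every budget is spent. We use the standard normalization $B=1$ and $Pv_i=1$.

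**Corollary 1.** *Theorem 3 and the expansion and normality statements in (4) and Theorem 4 hold for the LFM multipliers. If $t\underline b\ge64\bar v\log(2n/\eta)$, then with probability at least $1-\eta$,*
$$|\beta^\gamma-\beta^*|^2\le \frac{Cn\bar v\log(2n/\eta)}{t\underline b}\le\frac{C\bar v\log(2n/\eta)}{t\underline b^2}.$$

*Proof.* We have $\beta_i^*=\beta_i^*Pv_i\le Pp_{y^*}=1$. Hence the FPPE with values $4v$ has multipliers $\beta^*/4\le1/4$. The cap does not bind at nearby budgets. On the event of Theorem 1(ii) it does not bind in the observed market either, since those multipliers are at most $e/4$. In both cases the LFM multipliers are four times the FPPE multipliers. The claims follow from the FPPE results and $n\le1/\underline b$. ∎

Liao and Kroer (2024a) obtained $\tilde O_p(n\bar v^2/(t\underline b^2))$ and conjectured that the factor $n$ is unnecessary. They note that the stability method of Liu and Tong (2024) also improves the dependence on dimension.

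## 5. Conclusion

The sampling behavior of a pacing equilibrium is determined by its response to budgets. This yields a limit theory and uniformly valid inference with neither SMO nor SCS.

Some questions remain. We have not determined the optimal dependence on $n$ at the single point $u=0$ in (3), or the optimal exponent in Theorem 2(ii). The interval (5) requires a search over an $n$-dimensional ball. For large $n$, only the conservative bounds of Theorem 1 are currently cheap to compute.

## Appendix A. Technical Lemmas

We use Bernstein's inequality in the following form (Boucheron et al. 2013, Chapter 2). If $|f|\le a$, then with probability at least $1-2e^{-x}$,
$$|(P_t-P)f|\le\sqrt{2xPf^2/t}+ax/t.$$
In Lemmas 2 and 3, the budgets and payment functions are arbitrary.

**Lemma 2 (Comparative statics).** *Let $(y,g)$ and $(y',g')$ be equilibria of $(Q,b)$ and $(Q,b')$, with prices $p,p'$ and total leftovers $\Lambda,\Lambda'$. Let $h=y'-y$.*

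*(a) If all budgets are positive, then $\max_ih_i\le\max_i(\log(b_i'/b_i))_+$.*

*(b) Both $Qp'-Qp$ and $\Lambda'-\Lambda$ are at most $\sum_i(b_i'-b_i)_+$.*

*(c) $0\le Q(p'-p-g^\top h)\le(b'-b)^\top h$.*

*Proof.* If $h_i>0$, then $y_i<0$ and so $Qg_i=b_i$.

(a) Suppose $m=\max_ih_i>0$, and let $S=\{i:h_i=m\}$. If a buyer in $S$ pays for an item under $g$, then $p'\ge e^mp$ at that item, while all new bids from outside $S$ are below $e^mp$. Thus $\sum_Sg_i'\ge e^m\sum_Sg_i$ at every item. Integrating gives $\sum_Sb_i'\ge e^m\sum_Sb_i$.

(b) Let $S=\{i:h_i>0\}$. At an item with $p'>p$, every new winner is in $S$. At an item with $p'\le p$, no buyer in $S$ pays under $g$. In both cases $\sum_S(g_i'-g_i)\ge(p'-p)_+$, and integrating gives the first bound. The same bound with the equilibria exchanged gives
$$\Lambda'-\Lambda\le\sum_i(b_i'-b_i)+\sum_i(b_i-b_i')_+=\sum_i(b_i'-b_i)_+ .$$

(c) Convexity gives $g^\top h\le p'-p\le g'^\top h$. Let $\delta=b-Qg$ and $\delta'=b'-Qg'$. Then $\delta_i=0$ if $h_i>0$, and $\delta_i'=0$ if $h_i<0$. So $(\delta'-\delta)^\top h\ge0$, and hence $Q(g'-g)^\top h\le(b'-b)^\top h$. ∎

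In particular, multipliers, revenue and total leftover are nondecreasing in the budgets, and (2) holds.

The next lemma replaces smoothness. Ties may have large mass, but they can be broken so that a small change in budgets moves only a small amount of payment.

**Lemma 3 (Nearby payments).** *Let $b,b'$ be positive with $|\log(b_i'/b_i)|\le\kappa\le1/2$ for all $i$. For every equilibrium $(y,g)$ of $(Q,b)$ there is an equilibrium $(y',g')$ of $(Q,b')$ such that $Q|g_i'-g_i|\le6\kappa\sum_jb_j$ for all $i$.*

*Proof.* Take any equilibrium $(y',g'')$ of $(Q,b')$. Define $h,p,p'$ as in Lemma 2, so that $\|h\|_\infty\le\kappa$. Items with $p=0$ carry no payment and can be ignored. Let $x=g/p$ and $x''=g''/p'$ be the two allocations. Define transfers
$$T_{ij}=\frac{(x_i-x_i'')_+(x_j''-x_j)_+}{\sum_k(x_k-x_k'')_+},\qquad\text{with }0/0=0 .$$
If $T_{ij}(\theta)>0$, then $i$ is a highest bidder at $y$ and $j$ is one at $y'$. Hence $h_i\le h_j$, and if $h_i=h_j$ then $i$ is also a highest bidder at $y'$.

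Consider matrices $\lambda\in[0,1]^{n\times n}$ with $\lambda_{ij}=1$ whenever $h_i<h_j$. Put
$$x^\lambda=x+\sum_{i,j}\lambda_{ij}T_{ij}(e_j-e_i),\qquad g^\lambda=p'x^\lambda .$$
Each $x_i^\lambda$ lies between $x_i$ and $x_i''$, and these coordinates sum to one. If $i$ is not a highest bidder at $y'$, then $x_i''=0$ and all transfers out of $i$ have $\lambda_{ij}=1$, so $x_i^\lambda=0$. Thus $(y',g^\lambda)$ satisfies (E1).

The matrices for which it also satisfies (E2) at $b'$ form a compact set, which contains the all-ones matrix. In this set, choose $\lambda$ to minimize $\sum_{i,j}f_{ij}$, where $f_{ij}=\lambda_{ij}Q(p'T_{ij})$. View $f$ as a flow on the buyers. The net inflow at $i$ is $Qg_i^\lambda-Q(p'x_i)$, and $h$ is nondecreasing along arcs of positive flow.

The flow has no directed cycle. Indeed, $h$ would be constant on such a cycle, so we could reduce the flow around it without changing any buyer's total payment. Therefore $f$ decomposes into simple paths from buyers with net outflow to buyers with net inflow.

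No such path runs from a buyer $i$ with $Qg_i^\lambda<b_i'$ to a buyer $j$ with $Qg_j<b_j$. If one did, then $y_i'=0$ and $y_j=0$, so $h_i\ge0\ge h_j$. Then $h=0$ along the path and $y_j'=0$. Slightly reducing the flow on the path would raise the payment of $i$, lower that of $j$, and preserve (E2). This contradicts minimality.

So every path has one of two forms:

- It starts at a buyer $i$ with $Qg_i^\lambda=b_i'$, whose net outflow is at most $e^\kappa b_i-b_i'$.
- It ends at a buyer $j$ with $Qg_j=b_j$, whose net inflow is at most $b_j'-e^{-\kappa}b_j$.

Both bounds are nonnegative for every buyer, so the paths carry at most $(e^\kappa-e^{-\kappa})\sum_jb_j$ in total. Each path enters and leaves a given buyer at most once. Hence
$$Q|g_i^\lambda-g_i|\le Q\big(p'|x_i^\lambda-x_i|\big)+Q\big(|p'-p|x_i\big)\le(4\sinh\kappa+e^\kappa-1)\sum_jb_j\le6\kappa\sum_jb_j .\qquad∎$$

**Lemma 4.** *Let $\varphi=\nabla U$ be Lipschitz, with $U$ convex and differentiable on $\mathbb R^n$. Suppose $\mathbb E|X|^2<\infty$, $Y$ has the law of $\varphi(X)$, and $\mathbb EX^\top Y\ge\mathbb EX^\top\varphi(X)$. Then $Y=\varphi(X)$ almost surely.*

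*Proof.* Let $U^*$ be the convex conjugate of $U$. Then $\mathbb EU^*(Y)=\mathbb EU^*(\varphi(X))=\mathbb E[X^\top\varphi(X)-U(X)]$, which is finite. So the nonnegative variable $U(X)+U^*(Y)-X^\top Y$ has nonpositive mean and vanishes almost surely. This says that $Y\in\partial U(X)=\{\varphi(X)\}$. ∎

## Appendix B. Proofs of Main Theorems

### B.1. Proof of Theorem 1

By Lemma 1, $(y^*,g)$ is an equilibrium of $(P_t,b+Z)$ with total leftover $B-\mathsf{REV}^*$. Lemma 2(b) gives $|\mathsf{REV}^\gamma-\mathsf{REV}^*|\le\|Z\|_1$. Since $Pg_i^2\le\bar vs_i$, we have
$$\mathbb E\|Z\|_1\le\sum_i\sqrt{\bar vs_i/t}\le\sqrt{n\bar v\,\mathsf{REV}^*/t}.$$

For the variance, let $R_k$ be the revenue at budgets $b$ after deleting the $k$-th sampled item, and let $p^k$ be that item's observed price. By Lemma 1, the observed equilibrium remains an equilibrium after the deletion if the budgets are lowered by the payments for that item. These payments total $p^k/t$. Lemma 2(b) therefore gives $0\le\mathsf{REV}^\gamma-R_k\le p^k/t$. By the Efron-Stein inequality, the variance is at most $\sum_k\mathbb E(p^k/t)^2\le\bar v\,\mathbb E[\mathsf{REV}^\gamma]/t$.

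For (ii), let $x=\log(2n/\eta)$. Bernstein's inequality and a union bound give $\|Z\|_b\le\sqrt{2x/N}+x/N\le\varepsilon_\eta$ with probability at least $1-\eta$. The remaining claims follow from $\Psi_{P_t}(b+Z)=\Psi_P(b)$, from (2), and from monotonicity. ∎

### B.2. Proof of Theorem 2

**Part (i). Step 1: A tree of equilibria.** For $\|z\|_b\le2\varepsilon$ and $k\ge0$, let $\pi_kz$ round each $z_i$ toward zero to a multiple of $2^{2-k}\varepsilon b_i$. Then $\pi_0z=0$ and $\pi_{k-1}\pi_k=\pi_{k-1}$. Both $\|z-\pi_kz\|_b$ and $\|\pi_kz-\pi_{k-1}z\|_b$ are at most $2^{2-k}\varepsilon$. The range $\mathcal Z_k$ of $\pi_k$ has at most $2^{(k+1)n}$ points.

Set $g^{0,0}=g$. For $k\ge1$ and $z\in\mathcal Z_k$, apply Lemma 3 to $g^{k-1,\pi_{k-1}z}$ with $\kappa=\frac43\,2^{2-k}\varepsilon\le\frac13$. This gives a payment function $g^{k,z}$ for $(P,b+z)$ such that
$$P\big|g_i^{k,z}-g_i^{k-1,\pi_{k-1}z}\big|\le40B\varepsilon2^{-k}\quad\text{for all }i .$$
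These functions do not depend on the sample.

**Step 2: Chaining.** Each increment above is bounded by $\bar v$, so its second moment is at most $40\bar vB\varepsilon2^{-k}$. Apply Bernstein's inequality to all $i$, $k$ and $z\in\mathcal Z_k$, with
$$x_k=\log(2^{k+1}n|\mathcal Z_k|/\eta)\le Ck\ell .$$
The total failure probability is at most $\eta$. Let $k_0=\lceil\log_2N\rceil$. Summing along the tree, we get for every $z'\in\mathcal Z_{k_0}$,
$$\big\|(P_t-P)(g^{k_0,z'}-g)\big\|_b\le C\sum_{k=1}^{k_0}\left(\sqrt{\frac{\Gamma\varepsilon2^{-k}k\ell}{N}}+\frac{k\ell}{N}\right)\le C\left(\sqrt{\frac{\Gamma\ell\varepsilon}{N}}+\frac{\ell\log^2N}{N}\right).$$

**Step 3: Inversion.** Suppose $\|Z\|_b,\|u\|_b\le\varepsilon$. Put $z=u-Z$, $z'=\pi_{k_0}z$ and $W=(P_t-P)(g^{k_0,z'}-g)$. Note that $\|z-z'\|_b\le1/N$.

If $\|W\|_b\le1/8$, then Lemma 1 gives
$$\Psi_P(b+z')=\Psi_{P_t}(b+z'+Z+W),\qquad z'+Z+W=u+(z'-z)+W .$$
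By (2), $\|\Psi_{P_t}(b+u)-\Psi_P(b+z)\|_\infty\le2\|W\|_b+4/N$.

If $\|W\|_b>1/8$, we compare both terms with $\Psi_{P_t}(b+Z)=\Psi_P(b)$. This bounds the same difference by $4\|z\|_b\le1\le8\|W\|_b$. In either case Step 2 gives (3).

**Part (ii).** Work on the event $\|Z\|_b\le\varepsilon$, on which $P_tp_{y^*}\le2B$. Let $\lambda=\log(1/\varepsilon)$. For $\|h\|_\infty\le2\varepsilon$, put
$$w_h=p_{y^*+h}-p_{y^*}-g^\top h .$$
Then $0\le w_h\le C\varepsilon\bar v$ and $|w_h-w_{h'}|\le Cp_{y^*}\|h-h'\|_\infty$.

Apply Bernstein's inequality on an $\varepsilon^3$-net of this cube, with $x=n\log(C/\varepsilon^2)+\log(2/\eta)$. Since $\underline b\le B/n$, we have $\bar vx/t\le CB\varepsilon^2\lambda$. So outside an event of probability $\eta$, for all $h$ in the cube,
$$|(P_t-P)w_h|\le C\Big(\sqrt{B\varepsilon^3\lambda\,Pw_h}+B\varepsilon^3\lambda\Big). \tag{6}$$

The points $\tilde h=y_P(b-Z)-y^*$ and $\hat h=y^\gamma-y^*$ lie in the cube. Apply Lemma 2(c) under $P$ from $b$ to $b-Z$, and under $P_t$ from $b+Z$ to $b$. This gives $Pw_{\tilde h}\le2B\varepsilon^2$ and $P_tw_{\hat h}\le2B\varepsilon^2$. By (6), also $Pw_{\hat h}\le CB\varepsilon^2$. Hence the right side of (6) is at most $CB\varepsilon^{5/2}\lambda^{1/2}$ at both points.

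Let $J(h)=Pp_{y^*+h}-(b-Z)^\top h$. The objective (1) of the observed market at $y^*+h$ equals $J(h)+(P_t-P)w_h$ plus a constant, and $\hat h$ minimizes it. So
$$J(\hat h)-J(\tilde h)\le CB\varepsilon^{5/2}\lambda^{1/2}.$$
Let $\tilde g$ be a payment function of $(P,b-Z)$, with total payments $\tilde s$ and leftovers $\tilde\delta$. We have $d=\hat h-\tilde h$ and $p_{y^\gamma}\ge\sum_i\tilde g_ie^{d_i}$. Also $|d_i|\le1/2$, and $d_i\le0$ whenever $\tilde\delta_i>0$. Therefore
$$J(\hat h)-J(\tilde h)\ge\sum_i\big[\tilde s_i(e^{d_i}-1-d_i)-\tilde\delta_id_i\big]\ge c\sum_ib_id_i^2 .$$
This proves the bound on $d$. Finally,
$$\Lambda_P(b-Z)-\Lambda_{P_t}(b)=s^\top d+Z^\top\hat h+P_tw_{\hat h}-Pw_{\tilde h}=s^\top d+O(B\varepsilon^2),$$
and the Cauchy-Schwarz inequality bounds $s^\top d$. ∎

**Derivation of (4).** With $h=y_P(b+u)-y^*$, Lemma 2(c) and (2) give
$$\Lambda_P(b+u)-\Lambda_P(b)=\mathbf 1^\top u-s^\top h+O(|u|^2) \tag{7}$$
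uniformly in $P$. Combine this at $u=-Z$ with (3) and $\mathsf{REV}^\gamma-\mathsf{REV}^*=\Lambda_P(b)-\Lambda_{P_t}(b)$.

### B.3. Proof of Proposition 1

**(i)** Take the market of Example 2, but with $v_2$ uniform on $[0,1]$. It satisfies SMO and SCS. Let $K_t$ be the empirical distribution function of $v_2$. Then $Z_1=\frac12(K_t(\frac12)-\frac12)$, and buyer 1's multiplier in $(P,b-Z)$ is $\tilde\beta=\sqrt{1/4-Z_1}$.

Condition on any value of $K_t(\frac12)$ with $-1\le\sqrt tZ_1\le-\frac12$. This range has probability bounded away from zero. Put $\beta'=\tilde\beta+t^{-3/4}$. The count $t(K_t(\beta')-K_t(\frac12))$ is conditionally binomial with parameters $t(1-K_t(\frac12))$ and $2\beta'-1\asymp t^{-1/2}$. Thus $\beta'K_t(\beta')$ has conditional mean
$$\beta'^2+Z_1+O(1/t)=\tfrac14+O(t^{-3/4})$$
and conditional standard deviation of order $t^{-3/4}$.

By the normal approximation to the binomial, $\beta'K_t(\beta')<1/4$ with probability bounded away from zero. On that event buyer 1 cannot exhaust her budget with a multiplier at most $\beta'$. Hence $\beta_1^\gamma>\tilde\beta+t^{-3/4}$.

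**(ii)** Let $\bar v=1$, and give every buyer the budget $a=1/(4n)$. Call the buyers $0,1,\dots,m$, where $m=n-1$, and let $\phi=\varepsilon a/4$. The items are as follows.

- For each $i\ge1$, a mass $\phi$ of *shared* items has value 1 to buyers $0$ and $i$ only.
- Each $i\ge1$ has a mass $2a-\phi/2$ of private items of value 1.
- Buyer 0 has a mass $2a-m\phi/2$ of private items of value 1.
- The remaining items are worthless.

Then $\beta^*=\frac12\mathbf 1$, with $g$ splitting the shared items evenly.

Let $\Delta_i$ be the empirical mass of the $i$-th shared type minus $\phi$. Pair up the buyers $1,\dots,m$, and let $A$ contain the member of each pair with the larger $\Delta_i$. Put $u_0=0$, $u_i=-\varepsilon a$ for $i\in A$, and $u_i=\varepsilon a$ otherwise.

We have $\mathbb E\sum_i|\Delta_i|\le m\sqrt{\phi/t}=o(\varepsilon a)$. With probability tending to one, all private masses also deviate from their means by $o(\varepsilon a)$, and so $\|Z\|_b=o(\varepsilon)$.

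Give the shared items of the buyers in $A$ to buyer 0, and give the other shared items to their buyers $i\ge1$. In both $(P_t,b+u)$ and $(P,b+u-Z)$, the multipliers that exhaust the budgets are
$$\tfrac12\big(1+o(\varepsilon)\big),\qquad\tfrac12\big(1-\tfrac{15}{16}\varepsilon+o(\varepsilon)\big),\qquad\tfrac12\big(1+\tfrac{15}{16}\varepsilon+o(\varepsilon)\big)$$
for buyer 0, the buyers in $A$, and the others, respectively. So this allocation is the equilibrium in both markets.

Buyer 0's multipliers in the two markets are $a/(2a+2Z_0+D)$ and $(a-Z_0)/(2a)$, where
$$D=\tfrac12\sum_{\text{pairs }\{i,j\}}|\Delta_i-\Delta_j| .$$
Their logarithms differ by $(1+o_p(1))D/(2a)+O_p(1/N)$. Since $t\phi\to\infty$, we have $\mathbb ED\ge cm\sqrt{\phi/t}$, and also $\mathbb ED^2\le Cm^2\phi/t$. By the Paley-Zygmund inequality, $D/a\ge cn\sqrt{\varepsilon/N}$ with probability bounded away from zero. ∎

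### B.4. Proof of Theorem 3

Let $\psi_t(u)=\sqrt t\,(y_P(b+u/\sqrt t)-y^*)$. By (2), these maps are uniformly Lipschitz on balls that exhaust $\mathbb R^n$, and they vanish at $0$. So every subsequence has a further subsequence that converges locally uniformly to a Lipschitz map $\varphi$.

The convex function $b'\mapsto\max_{y\le0}(b'^\top y-Pp_y)$ has gradient $y_P(b')$, because the maximizer is unique. Hence each $\psi_t$ is the gradient of a convex function, and so is each limit $\varphi$. By (4) and the central limit theorem for $\sqrt tZ$, along the corresponding subsequence
$$\sqrt t\,\big(y^\gamma-y^*,\ \mathsf{REV}^\gamma-\mathsf{REV}^*\big)\xrightarrow{d}\big(\varphi(-G),\ \mathbf 1^\top G+s^\top\varphi(-G)\big).$$
If $\psi$ exists on $L$, then every limit $\varphi$ equals $\psi$ on $L$. This proves sufficiency in (i) and identifies the limit law.

Conversely, suppose $\sqrt t(y^\gamma-y^*)$ converges in law, and let $\varphi,\varphi'$ be two subsequential limits. Since $G$ is symmetric, $\varphi(G)$ and $\varphi'(G)$ have the same law. We may assume $\mathbb EG^\top\varphi'(G)\ge\mathbb EG^\top\varphi(G)$. Lemma 4 gives $\varphi'(G)=\varphi(G)$ almost surely, so $\varphi'=\varphi$ on $L$ by continuity. Thus $\psi_t(u)$ converges for every $u\in L$. Consecutive values of $t^{-1/2}$ have ratio tending to one, so (2) extends this convergence to $r\downarrow0$.

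For (ii), a linear $\psi$ gives a normal limit. Conversely, suppose $\varphi(G)$ is normal. Let $(X,Y)$ be jointly normal with the same mean and covariance as $(G,\varphi(G))$. Then $X$ has the law of $G$, $Y$ has the law of $\varphi(X)$, and $\mathbb EX^\top Y=\mathbb EX^\top\varphi(X)$. By Lemma 4, $Y=\varphi(X)$ almost surely. Hence $\varphi(X)=\mathbb E[Y\mid X]$, which is affine in $X$. Since $\varphi$ is continuous and $\varphi(0)=0$, it is linear on $L$. ∎

### B.5. Proof of Theorem 4

By Lemma 2(a), $y_P$ is locally Lipschitz on $\mathbb R^n_{++}$. By Rademacher's theorem it is differentiable almost everywhere. At a regular $b$ we have $y_P(b-Z)-y^*=-MZ+o_p(t^{-1/2})$, and (4) gives the two linear representations.

For efficiency, let $k$ be a bounded function with $Pk=0$. For small $a$, put $dP_a=(1+ak)\,dP$ and $z=(P_a-P)g=aP(kg)$. By Lemma 3, $(P,b-z)$ has a payment function $g'$ with $P|g'-g|=O(|a|)$. By Lemma 1,
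$$\Psi_P(b-z)=\Psi_{P_a}\big(b+aP(k(g'-g))\big).$$
The shift on the right is $O(a^2)$. So (2) gives $\Psi_{P_a}(b)=\Psi_P(b-z)+O(a^2)$.

Together with (7), this shows that the derivatives at $a=0$ of the multipliers and revenue of $(P_a,b)$ are $P(kD_\beta)$ and $P(kD_{\mathsf{REV}})$. The functions $D_\beta$ and $D_{\mathsf{REV}}$ are bounded and centered, so they lie in the tangent set. They are therefore the efficient influence functions. ∎

### B.6. Proofs of Theorems 5 and 6

In this section, constants may depend on $n,b,\bar v,\alpha$ and $\pi$, but not on $P$. Write $X\approx Y$ if, for some $c>0$ and all large $t$, we have $|X-Y|\le t^{-c}$ outside an event of probability $t^{-c}$. By Markov's inequality, such statements also hold conditionally on the data, with a smaller $c$, outside a set of data of probability $t^{-c}$.

Define
$$F(u)=\sqrt t\,\rho_P(b+u/\sqrt t),\qquad G_t=\sqrt tZ,\qquad G_t^\circ=\sqrt t(P_t^\circ-P_t)g .$$
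The functions $F$ and $F_t$ are $C$-Lipschitz on $\{|u|\le20\log t\}$. The second moment of $|G_t|$, and the conditional second moment of $|G_t^\circ|$, are at most $V$. By Hoeffding's inequality, $|G_t|,|G_t^\circ|\le\log t$ outside an event of probability $O(1/t)$.

**Step 1. Three approximations.**

- **(A)** $F_t(u)\approx F(u-G_t)$, uniformly on $|u|\le10\log t$.
- **(B)** $F_t^\circ(u)\approx F_t(u-G_t^\circ)$, uniformly on $|u|\le10\log t$.
- **(C)** The Wasserstein-1 distance between the law of $G_t$ and the conditional law of $G_t^\circ$ is $\approx0$.

Statement (A) is Theorem 2(i) with $\eta=1/t$ and $\varepsilon=Ct^{-1/2}\log t$. For (B), condition on the data and apply the same theorem to the market $(P_t,b+Z)$. By Lemma 1, this market has the equilibrium $(y^*,g)$.

For (C), smooth a 1-Lipschitz test function with a Gaussian kernel of width $\lambda$, and exchange the summands one at a time (Lindeberg's method). The two expectations differ by at most
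$$C\big(\lambda+\lambda^{-1}\|\operatorname{Cov}_{P_t}(g)-\Omega\|+\lambda^{-2}t^{-1/2}\big).$$
Take $\lambda=t^{-1/6}$, and bound the covariance error by Hoeffding's inequality.

**Step 2. The bootstrap is accurate at $u=G_t$.** Let $\xi=\sqrt t|\hat\rho-\rho^*|$, and let $q(\alpha')$ be its $(1-\alpha')$-quantile. By (A) and (B),
$$\xi\approx|F(-G_t)-F(0)|,\qquad|F_t^\circ(G_t)-F_t(G_t)|\approx|F(-G_t^\circ)-F(0)| .$$
By (C), the law of $\xi$ and the conditional law of $|F_t^\circ(G_t)-F_t(G_t)|$ are at Prokhorov distance $\approx0$. So outside an event of probability $t^{-c}$,
$$q_t(G_t,\alpha')\ge q(\alpha'+t^{-c})-t^{-c}\qquad\text{for all }\alpha'\in(0,\alpha]. \tag{8}$$

**Step 3. The radius is nearly deterministic.** Let $r=\operatorname{rad}(F)$, which is not random. The event $E=\{|G_t|\le r/2\}$ has probability at least $1-4V/r^2$. We claim that $r/2\le\hat r\le2r$ on $E$ whenever the bound in (A) holds.

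The lower bound is trivial if $r\le2r_0$. Otherwise, $F$ is within $4/(3r)$ of an affine function on $\{|u|\le3r\}$. By (A) and $r\le\log t$, the function $F_t$ is then within $2/r$ of an affine function on $\{|u|\le2r\}$. So $\hat r\ge r/2$.

If $\hat r>2r$, then $F_t$ is within $1/(2r)$ of an affine function on $\{|u|\le8r\}$. By (A), $F$ is within $2/(3r)$ of one on $\{|u|\le6r\}$. Since $3r/2\le\log t$, this gives $\operatorname{rad}(F)\ge3r/2$, a contradiction.

**Step 4. Coverage.** On $E$, outside the exceptional events above, we have $|G_t|\le\hat r$ and $20V/\hat r^2\ge5V/r^2$. Since $r,\hat r\le\log t$, inequality (8) gives, for large $t$,
$$\hat c\ge\frac1{\log t}+q\Big(\alpha-\frac{5V}{r^2}+t^{-c}\Big)-t^{-c}\ge q\Big(\alpha-\frac{4V}{r^2}\Big).$$
Therefore
$$\mathbb P(\xi>\hat c)\le\frac{4V}{r^2}+\Big(\alpha-\frac{4V}{r^2}\Big)+O(t^{-c})=\alpha+O(t^{-c}).$$
The level used in (5) is at least $\alpha/2$. So (B), the Lipschitz bound and Chebyshev's inequality give $\hat c=O_p(1)$ uniformly in $P$. This proves Theorem 5(i).

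**Step 5. Length at regular budgets.** If $b$ is regular, then (7) shows that $\rho_P$ is differentiable at $b$. Let $a$ be its gradient, so that $\sigma^2=a^\top\Omega a$. Then $F(u)-F(0)\to a^\top u$ locally uniformly. Hence $r\to\infty$, and $\hat r\to\infty$ in probability by Step 3.

With probability tending to one, $F_t$ is within $2/\hat r$ of an affine function on $\{|u|\le2\hat r\}$. Let $\hat a$ be its slope. Applying (A) on the unit ball gives $\hat a\xrightarrow{p}a$. Since $|G_t^\circ|\le\hat r$ with probability tending to one, (B) gives
$$\sup_{|u|\le\hat r}\big|F_t^\circ(u)-F_t(u)+a^\top G_t^\circ\big|\xrightarrow{p}0 .$$
By (C), the conditional law of $a^\top G_t^\circ$ converges in probability to $\mathcal N(0,\sigma^2)$. At $u=0$ this proves consistency of the ordinary bootstrap. The level in (5) tends to $\alpha$, so $\hat c\xrightarrow{p}z_{\alpha/2}\sigma$. This proves Theorem 5(ii).

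**Step 6. Two arms.** Condition on $t_0,t_1$. We may assume $|t_1/t-\pi|\le t^{-1/4}$, since this fails with probability $O(t^{-1/2})$. Define $F$ as the difference of the two limit functions. Put $G_t=\sqrt t\,(Z(0),Z(1))$, where $Z(w)$ is the vector $Z$ of arm $w$, and define $G_t^\circ$ likewise.

The second moments of $|G_t|$ and $|G_t^\circ|$ are at most the $V$ of Section 3.4. The Lipschitz and tail bounds and statements (A)–(C) hold in each arm. By independence they hold for the pair. Steps 2–5 use only these facts, so they apply unchanged.

In the regular case, $G_t$ is asymptotically normal with covariance $\operatorname{diag}(\Omega(0)/(1-\pi),\ \Omega(1)/\pi)$. With (A), this gives the stated limit law and variance. By Theorem 4, the budgets that fail to be regular in some arm form a null set. This proves Theorem 6. ∎
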